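\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Invariant bundles of relative transfer operators]{On finite
dimensional invariant bundles of relative transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Bessa and Stadlbauer
on the approximation of relative Ruelle operators by finite dimensional
cocycles with a dominated splitting. No perturbation is needed: the
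operators themselves preserve almost dense finite dimensional bundles on
which they act as the sum of a rank one and a nilpotent cocycle. In
particular, the Bochi--Viana dichotomy is not used.
\end{abstract}

\maketitle

\section{Introduction: Setting and statement of the results}

Fix $n\ge2$ and let $\theta$ be the shift on $\Sigma:=\{1,\dots,n\}^\N$.
Let $f$ be a homeomorphism of a compact Hausdorff space $M$ with an
ergodic invariant Borel probability $\mu$. For a fixed $r\in(0,1)$, set
$d(v,w):=r^k$, where $k\ge0$ is the length of the longest common initial
word of $v,w\in\Sigma$. The space $\cH$ of H\"older functions consists of
the $d$-Lipschitz functions $g:\Sigma\to\R$. Its norm is
$\|g\|_\cH:=\|g\|_\infty+D_r(g)$, where $D_r(g)$ is the Lipschitz constant
over pairs with the same first symbol. We mostly work with the equivalent,
submultiplicative norm
\[ \|g\|:=\|g\|_\infty+\Lip(g)\le3\|g\|_\cH . \]

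A continuous potential $\varphi:\Sigma\times M\to\R$,
$(w,x)\mapsto\varphi_x(w)$, is \emph{uniformly relatively H\"older
continuous} if $x\mapsto D_r(\varphi_x)$ is finite and continuous. We assume
this throughout, although we only use the continuity of $\varphi$ and
$D:=\sup_xD_r(\varphi_x)<\infty$. The relative Ruelle operators and their
iterates are
\[ \cL_xg(w):=\sum_{a=1}^ne^{\varphi_x(aw)}g(aw),\qquad
   \cL^k_x:=\cL_{f^{k-1}x}\cdots\cL_x ,\qquad \cL_x^0:=\mathrm{id}, \]
and iterates of other cocycles over $f$ are written in the same way. For
families of functions and operators, continuity in $x$ refers to
$\|\cdot\|_\infty$ and to its operator norm, and for measures to the weak
topology. Thus $\{\cL_x\}$ is a continuous family of positive operators on
$\cH$. We need the relative Perron--Frobenius--Ruelle theorem in the
following form. It is known (see \cite{BG,DG,BS}), and we include a proof.

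\begin{thmA}
There are continuous families of probability measures $m_x$, numbers
$\rho_x>0$ and strictly positive functions $h_x\in\cH$, with $\|h_x\|$ and
$\|1/h_x\|$ uniformly bounded, such that
\[ \cL_x^*m_{fx}=\rho_xm_x,\qquad \cL_xh_x=\rho_xh_{fx},\qquad m_x(h_x)=1. \]
Moreover, for $P_xg:=\cL_x(h_xg)/(\rho_xh_{fx})$ and $\nu_x(g):=m_x(h_xg)$,
there are $C>0$ and $s\in(0,1)$ with
\begin{equation}\label{eq:decay}
 \|P^k_xg-\nu_x(g)\|_\infty\le Cs^k\|g\|
 \qquad(x\in M,\ k\ge0,\ g\in\cH).
\end{equation}
\end{thmA}

Now let $A_x:W_x\to W_{fx}$ be a continuous cocycle on a finite dimensional
bundle. Its \emph{Lyapunov spectrum} is the set of values
$\lambda_1>\lambda_2>\dots\ge-\infty$ taken, for almost every $x$, by
$\lim_k\frac1k\log\|A^k_xg\|_\infty$ on $W_x\setminus\{0\}$. We write
$E_x^{\lambda_i}$ for the Oseledets subspaces and $E_x^{<\lambda_1}$ for
the vectors of exponent less than $\lambda_1$. A continuous invariant
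splitting $W=F^1\oplus F^2$ is \emph{dominated} if $A$ is injective on
$F^1$ and, for some $k$,
\[ \|A^k_xg_2\|_\infty\le\tfrac12\|A^k_xg_1\|_\infty
   \quad\text{for all $x\in M$ and all unit vectors $g_i\in F^i_x$}. \]
This does not depend on the choice of a continuous norm on $W$. A splitting
$F^1\oplus\dots\oplus F^j$ is dominated if each
$(F^1\oplus\dots\oplus F^i)\oplus(F^{i+1}\oplus\dots\oplus F^j)$ is.
Statements about Oseledets subspaces are understood almost everywhere, but
all our splittings will be defined and dominated over the whole of $M$.

The next statement, apart from its last sentence, is the main theorem of
Bessa and Stadlbauer \cite[Theorem B]{BS}.

\begin{thmB}
For every $\varepsilon>0$ there are $m\in\N$, a continuous family of
positive operators $A_x:\cH\to\cH$ and a continuous bundle of
$m$-dimensional subspaces $W_x\subset\cH$ such that, for every $x\in M$,
\begin{enumerate}
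\item $h_x\in W_x$, and every $g$ with $\|g\|_\cH\le1$ is within
$\varepsilon$ of $W_x$ in the norm $\|\cdot\|_\infty$;
\item $A_xW_x\subset W_{fx}$, and
$\|A_xg-\cL_xg\|_\infty\le\varepsilon\|g\|_\infty$ for $g\in W_x$.
\end{enumerate}
The cocycle $A$ on $W$ has top exponent $\lambda_1=\int\log\rho_x\,d\mu$,
with $E^{\lambda_1}_x=\R h_x$, and $E^{\lambda_1}\oplus E^{<\lambda_1}$ is
dominated. Its Lyapunov spectrum either
\begin{enumerate}
\item[(a)] consists of two points, or
\item[(b)] has at least three points, and the Oseledets splitting is
dominated.
\end{enumerate}
In fact, one can always take $A_x=\cL_x$ and obtain alternative
\textup{(a)}.
\end{thmB}

The proof in \cite{BS}, which is the only earlier one we know of, fixes $W$
by discretizing along cylinders and then perturbs the resulting stochastic
matrices. The perturbation comes from the generic dichotomy of Bochi and
Viana \cite{BV}. To apply it, one passes to a quotient cocycle, proves an
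accessibility property and lifts the dominated splittings back.

Here we keep the operator and choose the bundle. The function
$g-(P^N_xg)\circ\theta^N$ is annihilated by $P^N_x$, and by
\eqref{eq:decay} it is uniformly close to $g-\nu_x(g)$. So finitely many such
functions, together with their images and the constants, span an invariant
and almost dense family of subspaces. A small correction makes the dimension
constant, and the Lyapunov spectrum can then be read off. The only ergodic
theorem involved is Birkhoff's.

The second exponent obtained in this way is $-\infty$, a value admitted in
\cite{BS}. Remark~\ref{rem:finite} shows that it can equally well be made
finite, with $\cL_x:W_x\to W_{fx}$ invertible.

The construction in \cite{BS} has a feature which is not part of the
statement: it yields stochastic matrices indexed by cylinders. As a
supplement, we show that this does not require \cite{BV} either. Put
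$\pi_k(w):=(w_1\dots w_k11\dots)$, and let $V_k:=\{g:g=g\circ\pi_k\}$ be
the space of functions of the first $k$ symbols, with the indicator
functions of cylinders as a basis.

\begin{thmC}
For every $\varepsilon>0$ there are $q\in\N$, $\kappa\in(0,1)$ and a
continuous family of stochastic matrices $S_x:V_q\to V_q$ such that
$W_x:=h_xV_q$ and the finite rank operators
\[ A_xg:=\rho_xh_{fx}\,S_x\big((g/h_x)\circ\pi_q\big) \]
satisfy the conclusions of Theorem B with alternative \textup{(b)}. The
Lyapunov spectrum is $\{\lambda_1,\lambda_1+\log\kappa,-\infty\}$.
\end{thmC}

Section~\ref{sec:decay} proves Theorem A and Section~\ref{sec:B} proves
Theorem B. These two sections form the complete proof of the main theorem.
Section~\ref{sec:C} is needed only for Theorem C. The residual dichotomy for
general stochastic cocycles and the estimates in H\"older norm, which are
further results of \cite{BS}, are neither used nor reproved.

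\section{Exponential decay and the proof of Theorem A}\label{sec:decay}

For $t\ge0$, consider the cone
\[ \cC_t:=\{u:\Sigma\to[0,\infty)\;:\;u(v)\le e^{td(v,w)}u(w)
   \text{ for all }v,w\in\Sigma\}, \]
and fix $K>1$ with $r(K+D)\le K-1$.

\begin{lemma}\label{lem:cone}
The following hold.
\begin{enumerate}
\item[(i)] $\cL_x\cC_K\subset\cC_{K-1}$ for all $x\in M$.
\item[(ii)] If $u\in\cC_K$, then $\max u\le e^K\min u$ and
$\|u\|\le e^K\max u$.
\item[(iii)] If $u\in\cC_{K-1}$ and $\|g\|\le e^{-K}\min u$, then
$u+g\in\cC_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=d(v,w)\le1$. Since $d(av,aw)=rd$, each $u\in\cC_K$ satisfies
$e^{\varphi_x(av)}u(av)\le e^{r(D+K)d}e^{\varphi_x(aw)}u(aw)$, and summing
over $a$ gives (i). Part (ii) follows from the definition and
$e^{Kd}-1\le(e^K-1)d$. In (iii), we have $u+g\ge0$ and
\[ e^{Kd}u(w)-u(v)\ge(e^{Kd}-e^{(K-1)d})u(w)\ge d\min u
   \ge de^K\|g\|\ge g(v)-e^{Kd}g(w). \qedhere \]
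\end{proof}

\begin{lemma}\label{lem:ratio}
Let $\gamma:=e^{-3K}/2$ and $s:=1-\gamma$. For $x\in M$ and $g\in\cH$ there
is a number $m_x(g)$ such that, for all $k\ge0$,
\begin{equation}\label{eq:ratio}
 \left\|\frac{\cL^k_xg}{\cL^k_x\one}-m_x(g)\right\|_\infty\le2e^Ks^k\|g\|.
\end{equation}
\end{lemma}

\begin{proof}
Put $g_k:=\cL^k_xg$ and $u_k:=\cL^k_x\one\in\cC_K$. It suffices to find nested
intervals $[a_k,b_k]$ of length $\ell_k:=2e^Ks^k\|g\|$ with
\[ g_k-a_ku_k\in\cC_K,\qquad b_ku_k-g_k\in\cC_K , \]
for then $a_k\le g_k/u_k\le b_k$ and we can take for $m_x(g)$ their common
point. By (iii) with $u=\one$, we may start from $b_0=-a_0=e^K\|g\|$.

Given $[a_k,b_k]$, the functions $G:=g_{k+1}-a_ku_{k+1}$ and
$G':=b_ku_{k+1}-g_{k+1}$ lie in $\cC_{K-1}$ by (i), and their sum is
$\ell_ku_{k+1}$. So one of them has maximum at least
$\frac12\ell_k\max u_{k+1}$. If it is $G$, then
$\min G\ge\frac12e^{-2K}\ell_k\|u_{k+1}\|$ by (ii). Hence
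$G-\gamma\ell_ku_{k+1}\in\cC_K$ by (iii), and the next interval is
$[a_k+\gamma\ell_k,b_k]$. If it is $G'$, the same argument gives
$[a_k,b_k-\gamma\ell_k]$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{eq:ratio}, $m_x$ is linear and positive with $m_x(\one)=1$. As
$\cH$ is dense in $C(\Sigma)$, it is a probability measure. It is continuous
in $x$ because the convergence is uniform. Put
$\rho_x:=m_{fx}(\cL_x\one)$, which is positive and continuous. Letting
$k\to\infty$ in
\[ \frac{\cL^k_{fx}(\cL_xg)}{\cL^k_{fx}\one}
  =\frac{\cL^k_{fx}(\cL_x\one)}{\cL^k_{fx}\one}\cdot
   \frac{\cL^{k+1}_xg}{\cL^{k+1}_x\one} \]
gives $\cL_x^*m_{fx}=\rho_xm_x$.

For $y=f^{-k}x$, set $\rho^{(k)}_y:=\rho_y\rho_{fy}\cdots\rho_{f^{k-1}y}$ and
$h^{(k)}_x:=\cL^k_y\one/\rho^{(k)}_y$. This function lies in $\cC_K$ and has
$m_x$-integral $1$. By (ii), $e^{-K}\le h^{(k)}_x\le e^K$ and
$\|h^{(k)}_x\|\le e^{2K}$. Multiplying \eqref{eq:ratio} at $y$ by
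$h_x^{(k)}$, we obtain
\begin{equation}\label{eq:pull}
 \big\|\cL^k_yg/\rho^{(k)}_y-m_y(g)h^{(k)}_x\big\|_\infty\le2e^{2K}s^k\|g\|.
\end{equation}
For $g=h^{(j)}_y$ this gives
$\|h^{(k+j)}_x-h^{(k)}_x\|_\infty\le2e^{4K}s^k$. So $h^{(k)}_x$ converges,
uniformly in $x$, to a continuous family $h_x\in\cC_K$ with $m_x(h_x)=1$,
and $\cL_xh^{(k)}_x=\rho_xh^{(k+1)}_{fx}$ yields $\cL_xh_x=\rho_xh_{fx}$.
Since $1/h_x\in\cC_K$ as well,
\begin{equation}\label{eq:h}
 e^{-K}\le h_x\le e^K,\qquad \|h_x\|\le e^{2K},\qquad\|1/h_x\|\le e^{2K}.
\end{equation}
Finally, apply \eqref{eq:pull} to $h_y(g-\nu_y(g))$, which has
$m_y$-integral zero and norm at most $2e^{2K}\|g\|$. Dividing by $h_x$ gives
\eqref{eq:decay} at $y$, with $C=4e^{5K}$.
\end{proof}

\begin{remark}
These are the families considered in \cite{BS}, where $m_x$, $\rho_x$ and
$h_x$ are given by the same formulas. The order of the argument, with the
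ratios $\cL_x^kg/\cL_x^k\one$ first and the eigenfunctions afterwards, is also
taken from there. The contraction argument is classical. Subtracting a fixed
portion of a function inside a cone is the device of Bowen
\cite[Chapter 1]{Bo}, and cones were applied to random products of transfer
operators by Ferrero and Schmitt \cite{FS}.
\end{remark}

\section{Invariant bundles and the proof of Theorem B}\label{sec:B}

We have $P_xg(w)=\sum_ap_x(aw)g(aw)$, where the weights
$p_x:=e^{\varphi_x}h_x/(\rho_x\,h_{fx}\circ\theta)$ are positive and satisfy
$\sum_ap_x(aw)=1$. Define $Z_x:\cH\to\cH$ by
\[ Z_xg(1w):=p_x(2w)g(w),\qquad Z_xg(2w):=-p_x(1w)g(w), \]
and $Z_xg(aw):=0$ for $a>2$. Then $Z_x$ is injective, continuous in $x$, and
\begin{equation}\label{eq:basic}
 P_x(g\circ\theta)=g,\qquad P_xZ_xg=0,\qquad\|Z_xg\|_\infty\le\|g\|_\infty .
\end{equation}

\begin{proof}[Proof of Theorem B]
Take $A_x:=\cL_x$ and choose $N\ge1$ so large that
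\begin{equation}\label{eq:N}
 3e^{3K}\big(r^N+(C+1)s^N\big)<\varepsilon .
\end{equation}

\smallskip\noindent\emph{(1) The bundle.} For $g\in V_N$, set
\[ \Lambda_xg:=g-(P^N_xg)\circ\theta^N+s^N(Z_{f^Nx}g)\circ\theta^N . \]
By \eqref{eq:basic} and \eqref{eq:decay},
\begin{gather}
 P^N_x\Lambda_xg=s^NZ_{f^Nx}g,\qquad P^{N+1}_x\Lambda_xg=0,\label{eq:chain}\\
 \|\nu_x(g)+\Lambda_xg-g\|_\infty\le(C+1)s^N\|g\|.\label{eq:close}
\end{gather}
On the vector space $\R\times(V_N)^{N+1}$, of dimension $m:=1+(N+1)n^N$,
define the linear maps
\begin{align*}
 \Phi_x(c,g_0,\dots,g_N)&:=h_x\Big(c+\sum_{j=0}^N
      P^j_{f^{-j}x}\Lambda_{f^{-j}x}\,g_j\Big)\in\cH,\\
 J(c,g_0,\dots,g_N)&:=(c,0,g_0,\dots,g_{N-1}).
\end{align*}
Let $W_x$ be the image of $\Phi_x$. It contains $h_x$. The operator $P_x$
fixes constants, moves the $j$-th summand at $x$ to the $(j+1)$-th place at
$fx$, and annihilates the last one by \eqref{eq:chain}. That is,
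\begin{equation}\label{eq:conj}
 \cL_x\Phi_x=\rho_x\,\Phi_{fx}J .
\end{equation}
In particular $\cL_xW_x\subset W_{fx}$, which is assertion (2).

\smallskip\noindent\emph{(2) Constant dimension.} Suppose that
$\Phi_x\xi=0$, where $\xi=(c,g_0,\dots,g_N)$. By \eqref{eq:conj},
$\Phi_{f^kx}J^k\xi=0$ for all $k\ge0$. The case $k=N+1$ gives $c=0$. If
$g_j$ were the first nonzero entry of $\xi$, the case $k=N-j$ and
\eqref{eq:chain} would give $Z_{f^kx}g_j=0$, contrary to the injectivity of
$Z_{f^kx}$. So $\Phi_x$ is injective. As it is continuous in $x$, $W$ is a
continuous bundle of dimension $m$.

\smallskip\noindent\emph{(3) Density.} Let $\|g\|_\cH\le1$, $u:=g/h_x$ and
$v:=u\circ\pi_N\in V_N$. The map $\pi_N$ does not increase distances and
moves points by at most $r^N$. Hence $\|v\|\le\|u\|\le3e^{2K}$ by
\eqref{eq:h}, and $\|u-v\|_\infty\le r^N\|u\|$. By \eqref{eq:close}, the
function $h_x(\nu_x(v)+\Lambda_xv)\in W_x$ differs from $g$ by at most
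$e^K(r^N+(C+1)s^N)\|u\|$, which is less than $\varepsilon$ by \eqref{eq:N}.
This proves assertion (1).

\smallskip\noindent\emph{(4) Exponents and domination.} Put
$F_x:=\Phi_x(\{0\}\times(V_N)^{N+1})$. By \eqref{eq:conj}, the continuous
splitting $W_x=\R h_x\oplus F_x$ is invariant, and
\[ \cL^k_xh_x=\rho^{(k)}_xh_{f^kx}\ne0,\qquad\cL^{N+1}_xF_x=\{0\} \]
for every $x\in M$. So it is dominated, with $k=N+1$. By \eqref{eq:h} and
Birkhoff's theorem, for almost every $x$ all vectors in $W_x\setminus F_x$
have exponent $\lambda_1=\int\log\rho_x\,d\mu$. Thus the spectrum is
$\{\lambda_1,-\infty\}$, with $E^{\lambda_1}_x=\R h_x$ and
$E^{<\lambda_1}_x=F_x$.
\end{proof}

\begin{remark}\label{rem:finite}
To obtain an invertible cocycle, put $k:=N+1$, take $0<t<r^k$ and replace
$\Lambda_x$ by
\[ \Lambda^{(t)}_xg:=\sum_{i\ge0}t^i\,(\Lambda_{f^{ik}x}g)\circ\theta^{ik}. \]
The series converges in $\cH$, since $\sup_x\|\Lambda_xg\|<\infty$ and
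$\|u\circ\theta\|\le\|u\|/r$. By \eqref{eq:basic} and \eqref{eq:chain},
$P^k_x\Lambda^{(t)}_x=t\Lambda^{(t)}_{f^kx}$. Hence \eqref{eq:conj} holds
for the resulting maps $\Phi^{(t)}_x$, with
$J(c,g_0,\dots,g_N):=(c,tg_N,g_0,\dots,g_{N-1})$. As $t\to0$, we have
$\Phi^{(t)}_x\to\Phi_x$ uniformly on the compact space $M$, so injectivity
and $\varepsilon$-density persist for small $t$. Now $J$ is invertible and
$J^k=t\cdot\mathrm{id}$ on $\{0\}\times(V_N)^{N+1}$. Therefore the splitting
is again dominated, and the spectrum is
$\{\lambda_1,\lambda_1+k^{-1}\log t\}$.
\end{remark}

\begin{remark}
The projection $g\mapsto g-(P^Ng)\circ\theta^N$ onto $\ker P^N$ is familiar
from Gordin's martingale method \cite{Go}. The series in
Remark~\ref{rem:finite} is a relative version of the usual construction of
eigenfunctions inside the essential spectrum of a Ruelle operator
\cite[Chapter 10]{PP}. Transfer operator cocycles whose lower exponents all
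collapse to $-\infty$ also occur, for a different reason, in the work of
Gonz\'alez-Tokman and Quas \cite{GQ} on random Blaschke products.
\end{remark}

\section{Stochastic cocycles and the proof of Theorem C}\label{sec:C}

We approximate $P_x$ by a Markov chain of finite order and couple its action
modulo constants to a long chain of functions which ends in the kernel. The
coupling is a weighted form of the unitary dilations of Halmos \cite{Ha} and
Egerv\'ary \cite{Eg}. It makes the action conformal, and it is small because
the chain is long. Write $o:=(11\dots)$ and $\osc g:=\max g-\min g$.

\begin{proof}[Proof of Theorem C]
Fix $\delta>0$. For $l\ge1$, let $\bar p_x:=p_x\circ\pi_{l+1}$ and
$Q_xg(w):=\sum_a\bar p_x(aw)g(aw)$. Then $Q_x\one=\one$,
$Q_x(g\circ\theta)=g$ and $Q_xV_k\subset V_{\max\{k-1,l\}}$. Since
$\sup_x\|p_x\|<\infty$, we may fix $l$ so that $r^l\le\delta$ and
$\|Q_x-P_x\|_\infty\le\delta$ for all $x$.

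\smallskip\noindent\emph{(1) A dilation.} On $U:=\{v\in V_l:v(o)=0\}$, with
a Euclidean norm $|\cdot|$, put $T_xv:=Q_xv-(Q_xv)(o)$. The matrix of $Q^l_x$
on $V_l$ is stochastic with entries at least $(\min p)^l>0$, so it contracts
oscillations by the factor $1-(\min p)^l$. Hence there is $\tau\in(0,1)$
such that $|v|_x^2:=\sum_{k\ge0}\tau^{-2k}|T^k_xv|^2$ converges uniformly in
$x$. Then $\Gamma:=\tau^{-1}T_x$ is a contraction from $(U,|\cdot|_x)$ to
$(U,|\cdot|_{fx})$. The block matrix
\[ \begin{pmatrix}\Gamma&(I-\Gamma\Gamma^*)^{1/2}\\
   (I-\Gamma^*\Gamma)^{1/2}&-\Gamma^*\end{pmatrix} \]
is an isometry, because
$\Gamma(I-\Gamma^*\Gamma)^{1/2}=(I-\Gamma\Gamma^*)^{1/2}\Gamma$. Identify the
second summands of its domain and range with $(U,|\cdot|)$ by the
Gram--Schmidt process. This gives continuous families $B_x,B'_x,B''_x$ of
endomorphisms of $U$ with
\begin{equation}\label{eq:iso}
 |\tau^{-1}T_xv+B_xt|_{fx}^2+|B'_xv+B''_xt|^2=|v|_x^2+|t|^2
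 \qquad(v,t\in U).
\end{equation}

\smallskip\noindent\emph{(2) A chain.} Define $z_x\in V_{l+1}$ by
$z_x(1w):=\bar p_x(2w)$, $z_x(2w):=-\bar p_x(1w)$ and $z_x(aw):=0$ for
$a>2$. For $t\in U$, the function $\zeta_xt:=z_x\cdot(t\circ\theta^{l+1})$
lies in $V_{2l+1}\cap\ker Q_x$. Given $N\ge1$, put $q:=2l+2N+1$ and, for
$v,t_j\in U$,
\[ \Psi_x(v,t_0,\dots,t_{2N}):=v+\sum_{j=0}^{2N}\tau^{j-N}
   (\zeta_{f^jx}t_j)\circ\theta^j\in V_q . \]
With $\equiv$ denoting equality up to an additive constant,
\begin{equation}\label{eq:shift}
 Q_x\Psi_x(v,t_0,\dots,t_{2N})\equiv
 \tau\,\Psi_{fx}(\tau^{-1}T_xv,t_1,\dots,t_{2N},0).
\end{equation}
For $g\in\cH$, write $\hat g:=g-(Q_xg)\circ\theta$ and define
$\alpha g,\beta_xg\in U$ by
\[ \alpha g:=g\circ\pi_l-g(o),\qquad
   \beta_xg(w):=\frac{\hat g(1^{l+1}\pi_l(w))-\hat g(o)}{z_x(o)}, \]
where $1^{l+1}$ is the word of $l+1$ ones. These linear maps are continuous
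in $x$, do not depend on $N$, vanish on constants, and only involve the
values of $g$ on the finite set $X:=\pi_{2l+1}(\Sigma)$. Moreover,
\begin{equation}\label{eq:read}
 g\equiv\Psi_x(v,t_0,\dots,t_{2N})\quad\Longrightarrow\quad
 \alpha g=v,\quad\tau^N\beta_xg=t_0 .
\end{equation}
Indeed, the terms containing the $t_j$ vanish on $\pi_l(\Sigma)$ because
$t_j(o)=0$, and $\hat g=\hat v+\tau^{-N}\zeta_xt_0$ with
$\hat v\in V_{l+1}$. Using \eqref{eq:read} and \eqref{eq:shift} repeatedly,
we see that $\Psi_x$ is injective modulo constants. Thus
$Y_x:=\R\one\oplus\Psi_x(U^{2N+2})$ is a continuous $Q$-invariant bundle
containing $V_l$.

\smallskip\noindent\emph{(3) The perturbation.} For $g\in V_q$, with
$v:=\alpha g$ and $t:=\tau^N\beta_xg$, set
\[ R_xg:=\tau\,\Psi_{fx}(B_xt,0,\dots,0,B'_xv+B''_xt)\in Y_{fx}. \]
The first entry contains the factor $\tau^N$, and $\Psi_{fx}$ multiplies the
last entry by $\tau^N$. So $\sup_x\|R_x\|_\infty=O(\tau^N)$, and we fix $N$
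with $\sup_x\|R_x\|_\infty\le\delta/\#X$. Let $\eta(g)$ be the mean of $g$
over $X$. Since $R_xg=R_x(g\circ\pi_{2l+1})$, we have
$|R_xg|\le\delta\eta(g)$ for $g\ge0$. Also $R_x\one=0$. Therefore
\[ S_xg:=\frac{Q_xg+R_xg+\delta\eta(g)}{1+\delta} \]
defines a continuous family of stochastic matrices on $V_q$, and
$\|S_xg-P_xg\|_\infty\le4\delta\|g\|_\infty$. By \eqref{eq:h}, $W_x=h_xV_q$
is $3e^{3K}\delta$-dense in the unit ball of $\cH$, and
$\|A_xg-\cL_xg\|_\infty\le4\delta e^{2K}\rho_x\|g\|_\infty$ on $W_x$. For
small $\delta$, this gives assertions (1) and (2) of Theorem B.

\smallskip\noindent\emph{(4) The splitting.} Let $\kappa:=\tau/(1+\delta)$.
By \eqref{eq:shift} and \eqref{eq:read},
\[ S_x\Psi_x(v,t_0,\dots,t_{2N})\equiv\kappa\,
 \Psi_{fx}(\tau^{-1}T_xv+B_xt_0,\,t_1,\dots,t_{2N},\,B'_xv+B''_xt_0). \]
By \eqref{eq:iso}, $S_x$ multiplies the norm
$(|v|_x^2+\sum_j|t_j|^2)^{1/2}$ on $Y_x/\R\one$ by exactly $\kappa$. In
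particular, $S_x:Y_x\to Y_{fx}$ is bijective. On $V_q/Y_x$ it acts as
$Q_x/(1+\delta)$, and $Q^q_xV_q\subset V_l$, so $S^q_xV_q\subset Y_{f^qx}$.
It follows that $V_q=Y_x\oplus\ker S^q_x$.

By compactness, the above norm is uniformly equivalent to $\osc$. Hence
$\osc S^k_xg=O(\kappa^k\|g\|_\infty)$ on $V_q$, uniformly in $x$. As the
matrices are stochastic, the intervals $[\min S^k_xg,\max S^k_xg]$ are
nested. They shrink to a number $\sigma_x(g)$, which is linear in $g$ and
continuous in $x$, and $\sigma_{fx}S_x=\sigma_x$. We obtain the continuous
invariant splitting
\[ V_q=\R\one\oplus(Y_x\cap\ker\sigma_x)\oplus\ker S^q_x . \]
All three summands are nonzero, since $1<\dim Y_x=1+(2N+2)(n^l-1)<n^q$. On
$\ker\sigma_x$ we have $\|g\|_\infty\le\osc g\le2\|g\|_\infty$. So, for
$k\ge q$, the ratio $\|S^k_xg\|_\infty/\|g\|_\infty$ is $1$ on the first
summand, uniformly comparable to $\kappa^k$ on the second and $0$ on the
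third. It is $O(\kappa^k)$ on $\ker\sigma_x$, the sum of the last two.
Hence the splitting is dominated, with exponents $0$, $\log\kappa$ and
$-\infty$. Finally, $A^k_x(h_xg)=\rho^{(k)}_xh_{f^kx}S^k_xg$ for $g\in V_q$.
By \eqref{eq:h} and Birkhoff's theorem, passing from $S$ to $A$ preserves
domination and adds $\int\log\rho_x\,d\mu$ to each exponent.
\end{proof}

\end{document}
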